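\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\SG}{\mathbb{SG}}
\newcommand{\TC}{\mathbb{TC}}
\newcommand{\LO}{\mathbb{LO}}
\newcommand{\BLO}{\mathbb{BLO}}

\begin{document}
\title[Sharp transportation cost forms of Poincar\'e inequalities]{Sharp transportation cost forms of Poincar\'e inequalities for non euclidean metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poincar\'e inequality, transportation cost inequalities, concentration of measure, Lata\l a--Oleszkiewicz inequalities}
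\subjclass{60E15, 26D10}

\begin{abstract}
We show that, on any complete separable metric space $(\X,\dd)$, the Poincar\'e inequality with constant $C$ is equivalent, with no loss in $C$, to the transportation cost inequality with cost $2t-4\log(1+t/2)$, where $t=\dd/\sqrt C$. There is no largest cost implied by the Poincar\'e inequality, and we find the limits at both ends. Near zero, the best expansion is $t^2/2-\sqrt2\,t^3/12$. Near infinity, a Lipschitz cost $\theta$ can occur if and only if $\int^\infty e^{\theta(t)-2t}\,dt<\infty$. Finally, the Lata\l a--Oleszkiewicz inequality of order $r$ on $\R^d$ implies Gozlan's non euclidean Poincar\'e inequality with a constant whose exact order is $(\log d)^{2-2/r}$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Poincar\'e inequality and transportation costs}
Let $\mu$ be a probability measure on a complete separable metric space $(\X,\dd)$. We write $\SG(C)$ for the Poincar\'e inequality
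\[
\Var_\mu(f)\le C\int|\nabla f|^2\,d\mu,\qquad |\nabla f|(x)=\limsup_{y\to x}\frac{|f(x)-f(y)|}{\dd(x,y)},
\]
where $f$ ranges over bounded Lipschitz functions and $|\nabla f|=0$ at isolated points.

By a \emph{cost function} we mean a non decreasing Lipschitz function $\theta:\R^+\to\R^+$ with $\theta(0)=0$. We write $\TC(\theta)$ for the transportation cost inequality
\[
\inf_\pi\int\theta(\dd(x,y))\,d\pi(x,y)\le \operatorname{H}(\nu\mid\mu)\qquad\text{for every probability measure }\nu.
\]
Here $\pi$ runs over the couplings of $\nu$ and $\mu$, and $\operatorname H$ is the relative entropy. Such inequalities tensorize, and so they give dimension free concentration.

Building on the modified logarithmic Sobolev inequality of Bobkov and Ledoux \cite{BL}, Bobkov, Gentil and Ledoux \cite[Corollary 5.1]{BGL} proved that on euclidean space $\SG(1)$ implies $\TC(\alpha_s)$ for each $s\in(0,2)$, where
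\begin{equation}\label{alphas}
\alpha_s(t)=\sup_{0\le p\le s}\{pt-L(s)p^2\},\qquad L(s)=\frac12\Big(\frac{2+s}{2-s}\Big)^2e^{s\sqrt5}.
\end{equation}
The best one can hope for is a cost equivalent to $t^2/2$ at zero and to $2t$ at infinity. No $\alpha_s$ has either property, and when one of them is approached the constant in the other regime tends to zero. We know of no better costs in the literature under the Poincar\'e inequality alone.

\subsection{Non euclidean metrics}
Let $\omega$ be an increasing homeomorphism of $\R$. Following Gozlan \cite{G07,G10}, we write $\SG(\omega,C)$ for the inequality $\SG(C)$ on $\R^d$ endowed with
\[
d_\omega(x,y)=\Big(\sum_{i=1}^d|\omega(x_i)-\omega(y_i)|^2\Big)^{1/2}.
\]
For superlinear $\omega$, it yields concentration which is faster than exponential. Put $\alpha(t)=\min(t,t^2)$.

\begin{thm}[{Gozlan \cite[Theorem 9]{G07}}]\label{old}
Let $\mu$ have a positive density on $\R^d$, and let $\kappa=\sqrt{18e^{\sqrt5}}\approx12.98$. For the metric $d_\omega$,
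\[
\SG(\omega,C)\Rightarrow\TC\big(\alpha(\,\cdot\,/(\kappa\sqrt C))\big)\qquad\text{and}\qquad \TC(\alpha(a\,\cdot\,))\Rightarrow\SG(\omega,1/(2a^2)).
\]
\end{thm}

Applying the two implications in turn multiplies $C$ by $\kappa^2/2\approx84$. Our purpose is to remove this loss and to find how large the cost can be.

\subsection{Presentation of the results}

\subsubsection{Notations}
For $t\ge0$ and $0\le p<2$ we set
\[
\theta_0(t)=2t-4\log\Big(1+\frac t2\Big),\qquad
\theta_0^*(p)=\sup_{t\ge0}\{pt-\theta_0(t)\}=4\sum_{k\ge2}\frac{(p/2)^k}{k}.
\]
Inequalities involving gradients are required for bounded Lipschitz functions. On $(\R^d,d_\omega)$, truncation and cut-off extend the Poincar\'e inequality to the locally Lipschitz functions used in \cite{G07}. The map $\omega$ acts on vectors coordinatewise.

\subsubsection{An equivalence with no loss}
Section \ref{SecTCI} contains the proof of the following theorem.

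\begin{thm}\label{main}
Let $\mu$ be a probability measure on a complete separable metric space, and let $C>0$. Then
\[
\mu\text{ satisfies }\SG(C)\quad\Longleftrightarrow\quad\mu\text{ satisfies }\TC\big(\theta_0(\,\cdot\,/\sqrt C)\big).
\]
In particular, an arbitrary probability measure on $\R^d$ satisfies $\SG(\omega,C)$ if and only if it satisfies the transportation cost inequality with cost $\theta_0(d_\omega(x,y)/\sqrt C)$.
\end{thm}

The function $\theta_0$ is equivalent to $t^2/2$ at zero and to $2t$ at infinity. It dominates all the costs \eqref{alphas}, because $\theta_0^*(p)\le p^2/(2-p)\le L(s)p^2$ for $p\le s$. Moreover $\theta_0(t)/t$ increases, $\theta_0(t)/t^2$ decreases and $\theta_0(1.77)>1$. Hence $\theta_0\ge\alpha(\,\cdot\,/1.77)$, and \emph{Theorem \ref{old} holds with $\kappa=1.77$}.

The two-level deviation inequality of \cite[Corollary 3.2]{BL} now takes the following form.

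\begin{cor}\label{conc}
Let $\mu$ satisfy $\SG(\omega,C)$. Let $F$ be a bounded function on $(\R^d)^n$ with $F\circ\omega^{-1}$ of class $C^1$. Suppose that $\sum_i|\nabla_iF|^2\le a^2$ and $\max_i|\nabla_iF|\le b$, the gradients being taken for $d_\omega$. Then
\[
\forall t\ge0,\qquad \mu^n\Big(F\ge\int F\,d\mu^n+t\Big)\le\exp\Big(-\frac{a^2}{b^2}\,\theta_0\Big(\frac{bt}{a^2\sqrt C}\Big)\Big).
\]
\end{cor}

The rate is equivalent to $t^2/(2Ca^2)$ for small $t$ and to $2t/(b\sqrt C)$ for large $t$.

\subsubsection{The best possible costs}

\begin{defi}
A cost function $\theta$ is \emph{universal} if $\SG(1)$ implies $\TC(\theta)$ on every complete separable metric space.
\end{defi}

One would like to know the largest universal cost. The next theorem, proved in Section \ref{SecOpt}, shows that there is none. It gives the exact limits at zero and at infinity, and it shows that one cost can meet both. Put $c_*=\sqrt2/12$.

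\begin{thm}\label{opt}
\begin{itemize}
\item[(i)] Let $\theta$ be a cost function such that $\SG(1)$ implies $\TC(\theta)$ for all probability measures on $\R$ with a positive continuous density. Then
\[
\int_0^\infty e^{\theta(t)-2t}\,dt<\infty\qquad\text{and}\qquad\limsup_{t\to0}\frac{t^2/2-\theta(t)}{t^3}\ge c_*.
\]
\item[(ii)] Conversely, let $\eta$ be an unbounded cost function with $\int_0^\infty e^{\eta(t)-2t}\,dt<\infty$. Then there is a universal cost $\theta$ such that
\[
\theta(t)=\eta(t)\ \text{ for all large }t,\qquad \theta(t)=\frac{t^2}2-c_*t^3+O(t^4)\ \text{ as }t\to0.
\]
\end{itemize}
\end{thm}

For instance, a universal cost can equal $2t-\log t-b\log\log t$ for large $t$ if and only if $b>1$. A largest universal cost $\theta$ cannot exist, as one sees by applying (ii) to $\eta(t)=\theta(t)+\min(t,1)$. The restrictions in (i) apply on each space $(\R^d,d_\omega)$, since it contains an isometric copy of $\R$.

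Part (i) also shows that Theorem \ref{old} fails for every $\kappa\le\sqrt2$. So the loss $\kappa^2/2$ cannot be removed while keeping the cost $\alpha$. We do not determine the best $\kappa$ between $\sqrt2$ and $1.77$, nor do we describe the universal costs at intermediate distances.

\subsubsection{Comparison with Lata\l a--Oleszkiewicz inequalities}
Let $T:(0,1]\to(0,\infty)$ be non decreasing, with $T(x)/x$ non increasing and $T(1)=1$. The inequality $\BLO(T,C)$ on euclidean $\R^d$ reads
\[
\forall p\in(1,2),\qquad\int f^2\,d\mu-\Big(\int|f|^p\,d\mu\Big)^{2/p}\le C\,T(2-p)\int|\nabla f|^2\,d\mu.
\]
For $T(x)=x^{2-2/r}$ with $r\in[1,2]$, this is the inequality $\LO(r,C)$ of \cite{LO}. For $r=2$ it is equivalent, up to numerical constants, to the logarithmic Sobolev inequality. Define $\beta$ and the odd function $\omega_T$ by
\[
\beta(t)=\frac1{T(1/\max(1,t))},\qquad\omega_T^{-1}(t)=\int_0^t\frac{ds}{\sqrt{\beta(s)}}\qquad(t\ge0).
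\]
Gozlan \cite[Theorem 10 and Section 5]{G07} showed that $\BLO(T,C)$ implies $\SG(\omega_T,\tilde C)$ for some $\tilde C$; see \cite{G10} for super Poincar\'e inequalities. The dimension enters the argument of \cite{G07}, and $\tilde C$ is not made explicit there. In Section \ref{SecComp} we find the true dependence on $d$. Since $\BLO$ is translation invariant and $d_\omega$ is not, we center the measure.

\begin{thm}\label{dim}
There is a numerical constant $K$ such that, for all $T$ as above and all $d\ge1$:
\begin{itemize}
\item[(i)] every centered probability measure on $\R^d$ satisfying $\BLO(T,1)$ satisfies $\SG(\omega_T,K\beta(\log d))$;
\item[(ii)] some centered probability measure on $\R^d$ with a positive density satisfies $\BLO(T,1)$ and fails $\SG(\omega_T,C)$ for all $C<\beta(\log d)/K$.
\end{itemize}
\end{thm}

\begin{cor}\label{corLO}
Let $r\in[1,2]$, and let $\omega_r$ be odd with $\omega_r(x)=\max(x,x^r)$ on $\R^+$. The least $C$ such that $\LO(r,1)$ implies $\SG(\omega_r,C)$ for all centered probability measures on $\R^d$ is $(1+\log d)^{2-2/r}$, up to numerical factors.
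\end{cor}

In particular the logarithmic Sobolev inequality does not imply $\SG(\omega_2,C)$ with a dimension free constant.

\section{Transportation-cost inequalities}\label{SecTCI}

\subsection{Basic properties}
For a cost function $\theta$, put
\[
Q_\theta u(x)=\inf_{y\in\X}\{u(y)+\theta(\dd(x,y))\}.
\]
By the duality of Bobkov and G\"otze \cite{BG} (see \cite{GL} for general costs), $\TC(\theta)$ holds if and only if
\begin{equation}\label{dual}
\log\int e^{Q_\theta u}\,d\mu\le\int u\,d\mu\qquad\text{for all bounded continuous }u.
\end{equation}
If $\theta$ is $L$-Lipschitz, it is enough to check \eqref{dual} for bounded $L$-Lipschitz $u$. Indeed $\hat u(y)=\sup_x\{Q_\theta u(x)-\theta(\dd(x,y))\}$ is such a function, and $\hat u\le u$, $Q_\theta\hat u\ge Q_\theta u$. We also recall from \cite{GL} that $\TC(\theta)$, and hence \eqref{dual}, passes to $\mu^n$ with the cost $\sum_i\theta(\dd(x_i,y_i))$.

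\subsection{A sufficient condition for a cost to be universal}
The next proof follows a known scheme. One bounds $\ent_\mu(e^f)$ by means of the Poincar\'e inequality, as in \cite{BL}, where the test function $fe^{f/2}$ already appears. One then differentiates along infimum convolutions, as in \cite{BGL} and, for metric spaces, \cite{GRS}. The gain comes from applying the Poincar\'e inequality only once, to $\varphi(f-c)$ with $c$ chosen to make this function centered. The rest of the entropy estimate is pointwise.

We use the notation
\[
\psi(x)=x-1+e^{-x},\qquad\Delta(f)=\mu\otimes\mu\big\{(x,y):|f(x)-f(y)|>2\big\}.
\]

\begin{prop}\label{key}
Let $w$ be smooth on $[0,\infty)$ and positive on $(0,\infty)$, with $w(x)=x^2/2+O(x^3)$ at $0$. Put
\[
A=\frac{(w+w')^2}{4w},\quad A(0)=\frac12,\qquad B=w-\psi.
\]
Let $\theta$ be a cost function of class $C^1$, and let $\eps\ge0$ be such that
\begin{equation}\label{cond}
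\forall x,t\ge0,\qquad A(x)\theta'(t)^2-B(x)+\eps\1_{x\ge1}\le\theta(t).
\end{equation}
If $\mu$ satisfies $\SG(1)$, then for all bounded continuous $u$,
\begin{equation}\label{deficit}
\log\int e^{Q_\theta u}\,d\mu\le\int u\,d\mu-\frac\delta8\int_0^1\Delta(Q_\theta(\lambda u))\,d\lambda,
\end{equation}
where $\delta\ge0$ depends only on $\eps$ and is positive if $\eps>0$. In particular $\theta$ is universal.
\end{prop}

\begin{proof}
[First step] \emph{A pointwise inequality.} Let $\Phi(x)=e^x\psi(x)=xe^x-e^x+1$, and define
\[
\varphi(x)=\sqrt{e^xw(x)}\quad(x\ge0),\qquad\varphi(x)=\sqrt2\,(e^{x/2}-1)\quad(x\le0).
\]
This function is $C^1$ and has the sign of $x$. One has $\varphi'^2=e^xA$ on $\R^+$ and $\varphi'^2=e^x/2$ on $\R^-$.

The function $E=\varphi^2-\Phi$ vanishes at $0$, and for $x<0$,
\[
E'(x)=2e^x(1-x/2-e^{-x/2})<0.
\]
Thus $E\ge0$ on $\R^-$, and $E\ge E(-1)>0$ on $(-\infty,-1]$. With $\delta=\frac12\min(\eps,E(-1))$ we obtain, for all $x\in\R$ and $t\ge0$,
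\begin{equation}\label{pointwise}
\Phi(x)+\delta(1+e^x)\1_{|x|\ge1}\le\varphi(x)^2-\varphi'(x)^2\theta'(t)^2+\theta(t)e^x.
\end{equation}
For $x\ge0$ this follows from \eqref{cond} multiplied by $e^x$. For $x<0$ it follows from the bounds on $E$ and from $\theta'^2\le2\theta$, which is \eqref{cond} at $x=0$.

[Second step] \emph{Finite infimum convolutions.} Let $(y_i)$ be a dense sequence in $\X$. Fix $N$, and put for $\lambda\in(0,1]$
\[
f_\lambda(x)=\min\Big\{\lambda\sup u,\ \min_{i\le N}\big[\lambda u(y_i)+\theta(\dd(x,y_i))\big]\Big\}.
\]
This function is bounded and Lipschitz in $x$. It is piecewise affine in $\lambda$, with slopes bounded by $\|u\|_\infty$. By Fubini's theorem, for almost every $\lambda$ the derivative $\partial_\lambda f_\lambda(x)$ exists for $\mu$-almost every $x$. Fix such a $\lambda$, and write $f=f_\lambda$ and $D=f-\lambda\partial_\lambda f_\lambda$.

Let $x$ be a point where the derivative exists. Every term attaining the minimum has slope $\partial_\lambda f_\lambda(x)$ in $\lambda$. For such a term we therefore have $\theta(t)=D(x)$, where $t=\dd(x,y_i)$, or $t=0$ for the term $\lambda\sup u$. The length of the gradient of this term at $x$ is at most $\theta'(t)$. The other terms play no role near $x$. So there is $t=t(x)\ge0$ with
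\begin{equation}\label{grad}
|\nabla f|(x)\le\theta'(t),\qquad\theta(t)=D(x).
\end{equation}

[Third step] \emph{The entropy bound.} The map $c\mapsto\int\varphi(f-c)\,d\mu$ is continuous, non negative at $\inf f$ and non positive at $\sup f$. Choose $c$ such that $g=\varphi(f-c)$ has mean zero. Then $\SG(1)$ gives
\[
\int g^2\,d\mu\le\int\varphi'(f-c)^2|\nabla f|^2\,d\mu.
\]
Combining this with \eqref{pointwise} and \eqref{grad}, we get
\[
\int\Phi(f-c)\,d\mu+\delta S\le\int De^{f-c}\,d\mu,\qquad S=\int_{|f-c|\ge1}(1+e^{f-c})\,d\mu.
\]
Let $Z=\int e^{f-c}\,d\mu$. Since $-Z\log Z\le1-Z$,
\[
\ent_\mu(e^{f-c}):=\int(f-c)e^{f-c}\,d\mu-Z\log Z\le\int\Phi(f-c)\,d\mu.
\]
Moreover $Z\le e+S$ and $S\ge\mu(|f-c|\ge1)\ge\Delta(f)/2$. Hence $S/Z\ge\Delta(f)/8$.

[Fourth step] \emph{Integration.} The function $G(\lambda)=\lambda^{-1}\log\int e^{f_\lambda}\,d\mu$ is locally Lipschitz on $(0,1]$. For almost every $\lambda$,
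\[
\lambda^2G'(\lambda)=\frac1Z\Big(\ent_\mu(e^{f-c})-\int De^{f-c}\,d\mu\Big)\le-\frac\delta8\Delta(f_\lambda).
\]
Thus $G(1)+\frac\delta8\int_s^1\Delta(f_\lambda)\,d\lambda\le G(s)$ for $0<s<1$. As $N\to\infty$, $f_\lambda$ decreases boundedly to $Q_\theta(\lambda u)\le\lambda u$. Dominated convergence and Fatou's lemma give
\[
\log\int e^{Q_\theta u}\,d\mu+\frac\delta8\int_s^1\Delta(Q_\theta(\lambda u))\,d\lambda\le\frac1s\log\int e^{su}\,d\mu.
\]
Letting $s\to0$ proves \eqref{deficit}.
\end{proof}

\subsection{Links with the Poincar\'e inequality}

\begin{proof}[Proof of Theorem \ref{main}]
Dividing the metric by $\sqrt C$, we may assume that $C=1$.

Apply Proposition \ref{key} with $w(x)=x^2/2$ and $\eps=0$. Then $A(x)=(2+x)^2/8$. Since $\theta_0'(t)=2t/(2+t)$,
\[
\frac{d}{dt}\Big[\theta_0(t)-A(x)\theta_0'(t)^2\Big]=\frac{2t}{2+t}\Big(1-\frac{(2+x)^2}{(2+t)^2}\Big).
\]
The bracket is therefore minimal at $t=x$, where it equals $\theta_0(x)-x^2/2$. So \eqref{cond} reduces to $\psi\le\theta_0$ on $\R^+$. Both functions vanish at $0$ together with their first derivatives, and
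\[
\psi''(x)=e^{-x}\le(1+x/2)^{-2}=\theta_0''(x).
\]
Hence $\theta_0$ is universal.

The converse is the usual linearization \cite{Mau,BGL,GRS}. Assume $\TC(\theta_0)$, and let $u$ be bounded and Lipschitz. In $Q_{\theta_0}(su)(x)$, only the points $y$ with $\theta_0(\dd(x,y))\le2s\|u\|_\infty$ matter. Let $\ell_s(x)$ be the supremum of $|u(x)-u(y)|/\dd(x,y)$ over these points $y\ne x$, with $\sup\emptyset=0$. Then $\ell_s\le\Lip(u)$, and $\ell_s\to|\nabla u|$ as $s\to0$. For small $s$,
\[
Q_{\theta_0}(su)=su-s^2r_s,\qquad0\le r_s\le s^{-2}\theta_0^*(s\ell_s).
\]
So $r_s$ is uniformly bounded and $\limsup_{s\to0}r_s\le|\nabla u|^2/2$. Expanding \eqref{dual} gives $\frac12\Var_\mu(u)\le\int r_s\,d\mu+O(s)$, and $\SG(1)$ follows from Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conc}]
After the change of variables $x\mapsto\omega(x)/\sqrt C$, we may assume that the metric is euclidean and $C=1$. Let $0\le\lambda<2/b$. As $\theta_0^*(p)/p^2$ increases,
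\[
\sum_i\theta_0^*(\lambda|\nabla_iF|)\le\frac{a^2}{b^2}\theta_0^*(\lambda b).
\]
Integrating Young's inequality along the segment $[x,y]$ gives
\[
\lambda F(x)-\lambda F(y)\le\sum_i\theta_0(|x_i-y_i|_2)+\frac{a^2}{b^2}\theta_0^*(\lambda b).
\]
By \eqref{dual} for $\mu^n$, we get $\log\int e^{\lambda F}\,d\mu^n\le\lambda\int F\,d\mu^n+\frac{a^2}{b^2}\theta_0^*(\lambda b)$. It remains to use Markov's inequality and to optimize over $\lambda$.
\end{proof}

\section{The best possible costs}\label{SecOpt}

\subsection{Necessary conditions}

\begin{proof}[Proof of Theorem \ref{opt} (i)]
[First step] \emph{Large distances.} The measure $e^{-2|x|}\,dx$ satisfies $\SG(1)$, by \cite[Lemma 2.1]{BL} and scaling. Let $L=\Lip(\theta)$ and $u_n(y)=\min(L|y|,n)$. Then $Q_\theta u_n(x)\ge\min(\theta(|x|),n)$. Letting $n\to\infty$ in \eqref{dual} gives $\int e^{\theta(|x|)-2|x|}\,dx\le e^{L/2}$.

[Second step] \emph{Measures with an explicit eigenfunction.} Let $k=1/\sqrt2$ and $\ell\ge1$. Let $u$ solve
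\[
u'=k(1+u)(1-u/\ell),\qquad u(0)=0.
\]
It increases on $\R$ from $-1$ to $\ell$, and all its derivatives are bounded. Put
\[
m(x)=\frac1{u'(x)}\exp\Big(-\int_0^x\frac u{u'}\Big).
\]
Then $(mu')'=-um$, and $mu'\to0$ at $\pm\infty$. In particular $\int|u|m=2$. On $\{|u|\le1/2\}$ one has $u'\ge k/4$ and $m\le1/u'$. Hence $\int m\le4+16/k^2=36$.

Let $\mu$ be the probability measure with density proportional to $m$. Integration by parts gives, for bounded Lipschitz $g$,
\begin{equation}\label{ibp}
\int u'g'\,d\mu=\int ug\,d\mu.
\end{equation}
By Cauchy--Schwarz, $(g(x)-g(0))^2\le u(x)\int_0^xg'^2/u'$. Integrate this against $m$, using $\int_s^\infty um=(mu')(s)$ for $s\ge0$ and $\int_{-\infty}^s|u|m=(mu')(s)$ for $s\le0$. The result is $\int(g-g(0))^2\,d\mu\le\int g'^2\,d\mu$. So $\mu$ satisfies $\SG(1)$.

Taking $g=1,u,u^2,u'^2$ in \eqref{ibp}, we find, with all integrals against $\mu$,
\begin{equation}\label{moments}
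\int u=0,\qquad\int u'^2=\int u^2,\qquad\int uu'^2=\frac12\int u^3,\qquad\int u'^2u''=\frac14\int u^3.
\end{equation}

[Third step] \emph{Expansion to third order.} Suppose that $\theta(t)\ge t^2/2-ct^3$ near $0$, for some $c\ge0$. We must show that $c\ge c_*$.

In $Q_\theta(su)(x)$, only the increments $h$ with $\theta(|h|)\le s(u(x)-u(x+h))$ matter. As $u$ is bounded and $\theta$ is non decreasing, these increments tend to $0$ uniformly as $s\to0$. They then satisfy $h^2/4\le s\|u'\|_\infty|h|$. So $h=sz$ with $z$ bounded, and uniformly in $x$,
\[
su(x+h)+\theta(|h|)\ge su-\frac{s^2}2u'^2+\frac{s^2}2(z+u')^2+s^3\Big(\frac12u''z^2-c|z|^3\Big)-O(s^4).
\]
Replacing $z$ by $-u'$ in the cubic term costs $O(s^3|z+u'|)$, which is at most $\frac{s^2}2(z+u')^2+O(s^4)$. Therefore
\[
Q_\theta(su)\ge su-\frac{s^2}2u'^2+s^3\Big(\frac12u'^2u''-cu'^3\Big)-O(s^4).
\]
Insert this in \eqref{dual} and expand. By \eqref{moments}, the terms of order $s$ and $s^2$ vanish. The term of order $s^3$ gives
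\begin{equation}\label{third}
0\ge\int\Big(\frac12u'^2u''-cu'^3-\frac12uu'^2+\frac16u^3\Big)d\mu=\frac1{24}\int u^3\,d\mu-c\int u'^3\,d\mu.
\end{equation}

[Fourth step] \emph{The limit $\ell\to\infty$.} Locally uniformly, $1+u\to e^{kx}$ and $u'\to ke^{kx}$. Since $1/k=2k$, the limit of $(1+u)^3m$ is at least $1/k$ at every $x\ge0$. By Fatou's lemma and the bound $\int m\le36$, the quantity $I=\int(1+u)^3\,d\mu$ tends to infinity.

Now $u^3\ge(1+u)^3-3(1+u)^2-1$ and $u'\le k(1+1/\ell)(1+u)$. So \eqref{third} implies
\[
I-3I^{2/3}-1\le24\,c\,k^3(1+1/\ell)^3I.
\]
Dividing by $I$ and passing to the limit gives $c\ge1/(24k^3)=c_*$.
\end{proof}

\subsection{Construction of the costs}
We first build a cost with the right behavior at zero and with $\eps>0$ in \eqref{cond}. The remainder in \eqref{deficit} will then pay for the modification at large distances.

\begin{lem}\label{local}
There is a convex $C^1$ cost function $\theta_1$ which satisfies \eqref{cond} for some $w$ and some $\eps>0$, and there is $p_1\in(0,1]$, such that
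\[
\theta_1(t)=\frac{t^2}2-c_*t^3+O(t^4)\ \text{ at }0,\qquad p_1t-1\le\theta_1(t)\le p_1t\ \text{ on }\R^+.
\]
\end{lem}

\begin{proof}
Take $w=(3\psi+x^2/2)/4$. Since $\psi+\psi'=x$,
\[
A=\frac{(x+x^2/8)^2}{3\psi+x^2/2}=\frac12+\frac x4+O(x^2),\qquad B=\frac{x^2/2-\psi}4=\frac{x^3}{24}+O(x^4).
\]
Choose $x_0\in(0,1)$ such that $A-\frac12\le x/2$ and $B\ge x^3/32$ on $[0,x_0]$. The function $B$ is increasing, and $A/B$ is bounded on $[x_0,\infty)$. For small $p\ge0$ there are three cases.
\begin{itemize}
\item If $x\ge x_0$, then $Ap^2-B\le-B/2$.
\item If $4p\le x\le x_0$, then $Ap^2-B\le p^2/2$.
\item If $x\le4p$, then $Ap^2-B=p^2/2+xp^2/4-x^3/24+O(p^4)$. The maximum of $xp^2/4-x^3/24$ is $2c_*p^3$, attained at $x=\sqrt2p$.
\end{itemize}
So, with $\eps=B(1)/2$, there are $p_0,b>0$ such that for all $x\ge0$ and $0\le p\le p_0$,
\[
A(x)p^2-B(x)+\eps\1_{x\ge1}\le h(p):=\frac{p^2}2+2c_*p^3+bp^4.
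\]
For $P(t)=t^2/2-c_*t^3-bt^4$ one computes
\[
h(P'(t))-P(t)=-\Big(2b+\frac{27}2c_*^2\Big)t^4+O(t^5).
\]
Choose $t_0\in(0,1]$ such that $P''>0$, $P'\le p_0$ and $h(P')\le P$ on $[0,t_0]$. Let $\theta_1=P$ on $[0,t_0]$, and continue it affinely with slope $p_1=P'(t_0)\le1$. Then $h(\theta_1')\le\theta_1$ on $\R^+$, which gives \eqref{cond}. The linear bounds follow from convexity.
\end{proof}

It is known that $\SG(1)$ gives tails with exponential rate $2$; see \cite[Section 4]{BL} and \cite{Sch}. We need a bound proportional to the measure of the complement of the set.

\begin{lem}\label{tail}
Let $\mu$ satisfy $\SG(1)$, and let $\Omega$ be a closed set with $q=\mu(\Omega^c)\le1/2$. Then $\mu(\dd(\,\cdot\,,\Omega)\ge t)\le68\,q\,e^{-2t}$ for all $t>0$.
\end{lem}

\begin{proof}
Write $\rho=\dd(\,\cdot\,,\Omega)$ and $g=\sinh(a\min(\rho,t))$, with $a>0$. Apply $\SG(1)$ to $\sinh(a\max(s,\min(\rho,t-s)))$ and let $s\to0$. This gives
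\begin{equation}\label{sinh}
\Var_\mu(g)\le a^2\int_{0<\rho<t}(1+g^2)\,d\mu.
\end{equation}
Since $g$ vanishes on $\Omega$, Cauchy--Schwarz gives $\Var_\mu(g)\ge\frac12\int g^2\,d\mu$. For $a=1/\sqrt2$, \eqref{sinh} thus yields $\cosh^2(at)\,\mu(\rho\ge t)\le q$. Consequently
\[
\int\sinh\rho\,d\mu\le4q\int_0^\infty e^{-\sqrt2t}\cosh t\,dt=4\sqrt2\,q.
\]
For $a=1$, \eqref{sinh} now yields $\cosh^2(t)\,\mu(\rho\ge t)\le q+(\int g\,d\mu)^2\le q+32q^2\le17q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt} (ii)]
Let $L=\Lip(\eta)+1$, and let $\theta_1,p_1$ be given by Lemma \ref{local}. For a large $R$, to be fixed below, define
\[
\theta(t)=\max\Big\{\min(\theta_1(t),1),\ \min\big(\eta(t),L(t-R)_+\big)\Big\}.
\]
This is an $L$-Lipschitz cost function. It equals $\theta_1$ near $0$ and $\eta$ near infinity. Also $\theta\le\theta_1$ on $[0,R]$, and $\theta\le1+\eta$ everywhere.

Let $\mu$ satisfy $\SG(1)$, and let $u$ be bounded and $L$-Lipschitz with $\int u\,d\mu=0$. We must prove that $\int e^{Q_\theta u}\,d\mu\le1$. All the constants below, including $R$, depend only on $\eta$.

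[First step] \emph{The remainder.} Put $\lambda_0=p_1/L$, and let $v$ be bounded and $L$-Lipschitz. For $\lambda\le\lambda_0$, the bound $\theta_1(t)\ge p_1t-1$ gives $\lambda v-1\le Q_{\theta_1}(\lambda v)\le\lambda v$. Keeping only $\lambda\in[\lambda_0/2,\lambda_0]$ in \eqref{deficit}, we find $\gamma\in(0,1/2]$ such that
\begin{equation}\label{rem}
\log\int e^{Q_{\theta_1}v}\,d\mu\le\int v\,d\mu-4\gamma\;\mu\otimes\mu\big\{|v(x)-v(y)|>6/\lambda_0\big\}.
\end{equation}

[Second step] \emph{Truncation from below.} Put $b=6/\lambda_0+2L$ and $q=\mu(|u|>b)$. Since $\Var_\mu(u)\le L^2$, we have $\mu(|u|\le2L)\ge3/4$ and $q\le1/4$.

Let $v=\max(u,-M)$ with $M>b$. The probability in \eqref{rem} is then at least $3q/4$. By Lemma \ref{tail} for the set $\{u\ge-b\}$,
\[
\int v\,d\mu=\int_M^\infty\mu(u<-s)\,ds\le68q\int_M^\infty e^{-2(s-b)/L}\,ds.
\]
Fix $M$ so large that the right side is at most $\gamma q$. Then
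\begin{equation}\label{near}
\int e^{Q_{\theta_1}v}\,d\mu\le e^{-2\gamma q}\le1-\gamma q.
\end{equation}

[Third step] \emph{Near and far points.} Let $\rho$ be the distance to $\{u\le b\}$, and put $R'=R-(M+b+1)/p_1$. If $\rho(x)<R'$, then
\[
Q_{\theta_1}v(x)\le b+p_1\rho(x)<\theta_1(R)-M.
\]
As $v\ge-M$, the infimum defining $Q_{\theta_1}v(x)$ can be restricted to $\dd(x,y)\le R$. There $\theta\le\theta_1$, and $u\le v$ everywhere. Hence $Q_\theta u\le Q_{\theta_1}v$ on $\{\rho<R'\}$.

On $\{\rho\ge R'\}$ we use $Q_\theta u\le b+1+\eta(\rho)$. For $R'\ge1$, Lemma \ref{tail} gives
\[
\int_{\rho\ge R'}e^{Q_\theta u}\,d\mu\le68\,q\,e^{b+1}\sum_{n\ge\lfloor R'\rfloor}e^{\eta(n+1)-2n}\le68\,q\,e^{b+5}\int_{R'}^\infty e^{\eta(t)-2t}\,dt.
\]
Fix $R$ so large that this is at most $\gamma q$. Adding \eqref{near}, we get $\int e^{Q_\theta u}\,d\mu\le1$.
\end{proof}

\section{Comparison with Beckner--Lata\l a--Oleszkiewicz inequalities}\label{SecComp}

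In this section $\omega=\omega_T$. We write $|\nabla f|$ and $|\nabla f|_\omega$ for the lengths of the gradient for the euclidean metric and for $d_\omega$. The function $\beta$ is continuous and non decreasing, and $\omega$ is a $C^1$ diffeomorphism with $\omega(1)=1$. For $\lambda\ge1$ and $t\ge0$,
\begin{equation}\label{beta}
\omega'^2=\beta(|\omega|),\qquad\beta(\lambda t)\le\lambda\beta(t),\qquad\omega(\lambda t)\le\lambda^2\omega(t).
\end{equation}
The second relation holds because $T(x)/x$ is non increasing. It gives $\omega^{-1}(\lambda^2t)\ge\lambda\omega^{-1}(t)$ by a change of variable, and the third relation follows.

\subsection{The upper bound}
As in \cite[Section 5]{G07}, we combine an inequality for small sets with cut-offs on cubes. Here the cut-offs are placed on all dyadic scales beyond $\log d$.

\begin{proof}[Proof of Theorem \ref{dim} (i)]
[First step] \emph{Functions with small support.} Let $t\ge1/2$, and let $g$ be bounded and Lipschitz. We claim that
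\begin{equation}\label{FK}
\mu(g\ne0)\le e^{-t}\quad\Longrightarrow\quad\beta(t)\int g^2\,d\mu\le7\int|\nabla g|^2\,d\mu.
\end{equation}
Indeed, for $p=2-1/(3t)$, H\"older's inequality gives $(\int|g|^p\,d\mu)^{2/p}\le e^{-1/6}\int g^2\,d\mu$. Moreover $T(2-p)\le1/\beta(t)$ and $1-e^{-1/6}>1/7$.

[Second step] \emph{Tails.} Applying $\BLO(T,1)$ to $f-\inf f$ and letting $p\to1$ gives the euclidean inequality $\SG(1)$. As $\mu$ is centered, $\mu(|x_i|\ge2)\le1/4$.

Put $s_1=2$ and $s_{n+1}=s_n+5/\sqrt{\beta(n)}$. If $\mu(|x_i|\ge s_n)\le e^{-n}$, then \eqref{FK} for $g=\min((|x_i|-s_n)_+,s_{n+1}-s_n)$ gives
\[
\mu(|x_i|\ge s_{n+1})\le\tfrac7{25}e^{-n}\le e^{-n-1}.
\]
So the bound holds for all $n\ge1$. Moreover $s_n\le2+5\omega^{-1}(n)\le7\omega^{-1}(n)$, whence $\omega(s_n)\le49n$.

Let $V(x)=\omega(\max_i|x_i|)$. Then $\mu(V\ge t)\le d\,e^{1-t/49}$. Put $t_0=K_0(1+\log d)$, where $K_0\ge100$ will be chosen below. We obtain
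\begin{equation}\label{Vtail}
\forall t\ge t_0,\qquad\mu(V\ge t)\le e^{-t/100}.
\end{equation}

[Third step] \emph{Localization.} Let $t_j=2^jt_0$, $I_0=[0,t_2]$, and $I_j=[t_{j-1},t_{j+2}]$ for $j\ge1$. Choose $(2/t_j)$-Lipschitz functions $\chi_j:\R^+\to[0,1]$ supported in $I_j$, with $\chi_0=1$ on $[0,t_1]$ and $\chi_j=1$ on $[t_j,t_{j+1}]$. Then $\sum_j\chi_j^2\ge1$, and each point lies in at most four of the $I_j$.

Let $f$ be bounded and $d_\omega$-Lipschitz, with $\mu(f\ne0)\le1/2$. By \eqref{beta},
\[
|\nabla V|^2\le\beta(V),\qquad|\nabla f|^2\le\beta(V)|\nabla f|_\omega^2,
\]
and $\beta\le4\beta(t_j)$ on $I_j$. So the compactly supported Lipschitz functions $g_j=\chi_j(V)f$ satisfy
\[
|\nabla g_j|^2\le8\beta(t_j)\big(|\nabla f|_\omega^2+4f^2/t_0^2\big)\1_{V\in I_j}.
\]
Apply \eqref{FK} to $g_0$ with $t=1/2$. For $j\ge1$, \eqref{Vtail} allows us to apply it to $g_j$ with $t=t_j/200$, and then $\beta(t)\ge\beta(t_j)/200$. Summing over $j$, we get
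\[
\int f^2\,d\mu\le K_1\beta(t_0)\int\big(|\nabla f|_\omega^2+4f^2/t_0^2\big)\,d\mu,\qquad K_1=4\cdot7\cdot8\cdot200.
\]
Take $K_0=8K_1$. Since $\beta(t_0)\le t_0$, the term in $f^2$ on the right is at most $\frac12\int f^2\,d\mu$. Thus
\[
\int f^2\,d\mu\le2K_1\beta(t_0)\int|\nabla f|_\omega^2\,d\mu.
\]
For a general $f$ with median $m$, apply this to $(f-m)_+$ and $(f-m)_-$. This proves $\SG(\omega,4K_1\beta(t_0))$. Finally $\beta(t_0)\le2K_0\beta(\log d)$ by \eqref{beta}.
\end{proof}

\subsection{The lower bound}
We use two known facts.
\begin{itemize}
\item The inequality $\BLO(T,C)$ passes to product measures with the same constant. This follows from the subadditivity of $\int f^2-(\int|f|^p)^{2/p}$ proved in \cite{LO}.
\item Let $\nu$ be an absolutely continuous probability measure on $\R$. Suppose that
\begin{equation}\label{cap}
\nu(\Omega)\,\beta\big(\log(1+1/\nu(\Omega))\big)\le D\int f'^2\,d\nu
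\end{equation}
whenever $0<\nu(\Omega)\le1/2$ and $f$ is locally Lipschitz with $f=1$ on $\Omega$ and $\nu(f=0)\ge1/2$. Then $\nu$ satisfies $\BLO(T,20D)$ \cite[Theorem 18 and Lemma 19]{BCR}.
\end{itemize}
The example starts from a product measure and pushes each point away from a cube by a random amount of order one. Only large coordinates move, so this displacement is long for $d_\omega$.

\begin{proof}[Proof of Theorem \ref{dim} (ii)]
[First step] \emph{The one dimensional factor.} Let $\nu$ have density $h=\frac12\omega'e^{-|\omega|}$, so that $\nu(|\omega|>t)=e^{-t}$. Take $\Omega$ and $f$ as in \eqref{cap}, and put $t=\log(1+1/\nu(\Omega))$. Since $e^{-t}<\nu(\Omega)\le1/2$, the interval $J=\{|\omega|\le t\}$ meets both $\Omega$ and $\{f=0\}$. By Cauchy--Schwarz,
\[
1\le\int f'^2\,d\nu\int_J\frac{dx}{h(x)}.
\]
For $0\le s\le t$ we have $t\le(1+t-s)\max(1,s)$, and so $\beta(t)\le(1+t-s)\beta(s)$. Hence
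\[
\int_J\frac{dx}{h(x)}=4\int_0^t\frac{e^s}{\beta(s)}\,ds\le\frac{8e^t}{\beta(t)}\le\frac{12}{\nu(\Omega)\beta(t)}.
\]
Thus \eqref{cap} holds with $D=12$, and $\nu^{d+1}$ satisfies $\BLO(T,240)$.

[Second step] \emph{The measure.} Let $R=\frac12\omega^{-1}(\log d)$. Let $\Pi$ and $\Pi'$ be the euclidean projections onto the cube $[-R,R]^d$ and onto the unit euclidean ball. Put $v(y)=y-\Pi(y)$; this map is $1$-Lipschitz.

Let $Y_0,\dots,Y_d$ be independent with law $\nu$, and set
\[
Y=(Y_1,\dots,Y_d),\qquad\tau=\min(|Y_0|,1),\qquad X=Y+\tau\,\Pi'(v(Y)).
\]
Let $\mu$ be the law of $X/50$. The vector $X$ is a $3$-Lipschitz function of $(Y_0,Y)$, and $9\cdot240\le50^2$. So $\mu$ satisfies $\BLO(T,1)$. It is symmetric and has a first moment, hence it is centered.

The Lipschitz map $\Pi'\circ v$ is the gradient of the convex function $y\mapsto\int_0^{|v(y)|_2}\min(s,1)\,ds$. For fixed $\tau$, the map $Y\mapsto X$ is therefore a bi-Lipschitz bijection of $\R^d$. So $\mu$ has a positive density.

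[Third step] \emph{The test function.} Let $f(x)=|v(50x)|_2$. The $i$-th coordinate of $v(50x)$ depends only on $x_i$, and its derivative is
\[
50\cdot\1_{|x_i|>R/50}\le50\,\omega'(x_i)/\omega'(R/50).
\]
So $f$ is Lipschitz for $d_\omega$ with constant $50/\omega'(R/50)$. By \eqref{beta}, $\log d=\omega(2R)\le10^4\omega(R/50)$, and so $\omega'(R/50)^2\ge10^{-4}\beta(\log d)$. If $\mu$ satisfies $\SG(\omega,C)$, we obtain by truncation
\begin{equation}\label{upper}
\Var_\mu(f)\le50^2\cdot10^4\,\frac C{\beta(\log d)}.
\end{equation}

On the other hand $\Pi(X)=\Pi(Y)$, so that
\[
f(X/50)=|v(Y)|_2+\tau\min(|v(Y)|_2,1).
\]
Conditioning on $Y$ gives
\[
\Var_\mu(f)\ge\Var(\tau)\;\mathbb P\big(\max_{1\le i\le d}|Y_i|\ge R+1\big).
\]
Now $\omega(R+1)\le\max(\omega(2R),\omega(2))\le\log d+4$. So the last probability is at least $1-(1-e^{-4}/d)^d\ge1-\exp(-e^{-4})$.

Since $\omega$ is the identity on $[-1,1]$, the law of $\tau$ does not depend on $T$, and $\Var(\tau)$ is a positive numerical constant. Comparing with \eqref{upper} gives $C\ge\beta(\log d)/K$ for a numerical constant $K$.
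\end{proof}

\begin{proof}[Proof of Corollary \ref{corLO}]
For $T(x)=x^{2-2/r}$ one has $\beta(t)=\max(1,t)^{2-2/r}$, and $\omega_T(x)=(1+(x-1)/r)^r$ for $x\ge1$. Hence $\omega_T'\le\omega_r'\le4\omega_T'$ almost everywhere, and $d_{\omega_T}\le d_{\omega_r}\le4d_{\omega_T}$. The Poincar\'e constants for these two metrics differ by a factor of at most $16$, and Theorem \ref{dim} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCR} F. Barthe, P. Cattiaux and C. Roberto, \emph{Interpolated inequalities between exponential and Gaussian, Orlicz hypercontractivity and isoperimetry}, Rev. Mat. Iberoam. 22 (2006), 993--1067.

\bibitem{BGL} S. G. Bobkov, I. Gentil and M. Ledoux, \emph{Hypercontractivity of Hamilton--Jacobi equations}, J. Math. Pures Appl. 80 (2001), 669--696.

\bibitem{BG} S. G. Bobkov and F. G\"otze, \emph{Exponential integrability and transportation cost related to logarithmic Sobolev inequalities}, J. Funct. Anal. 163 (1999), 1--28.

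\bibitem{BL} S. G. Bobkov and M. Ledoux, \emph{Poincar\'e's inequalities and Talagrand's concentration phenomenon for the exponential distribution}, Probab. Theory Related Fields 107 (1997), 383--400.

\bibitem{G07} N. Gozlan, \emph{Poincar\'e inequalities for non euclidean metrics and transportation cost inequalities on $\R^d$}, arXiv:0707.2834 (2007).

\bibitem{G10} N. Gozlan, \emph{Poincar\'e inequalities and dimension free concentration of measure}, Ann. Inst. Henri Poincar\'e Probab. Stat. 46 (2010), 708--739.

\bibitem{GL} N. Gozlan and C. L\'eonard, \emph{Transport inequalities. A survey}, Markov Process. Related Fields 16 (2010), 635--736.

\bibitem{GRS} N. Gozlan, C. Roberto and P.-M. Samson, \emph{Hamilton Jacobi equations on metric spaces and transport entropy inequalities}, Rev. Mat. Iberoam. 30 (2014), 133--163.

\bibitem{LO} R. Lata\l a and K. Oleszkiewicz, \emph{Between Sobolev and Poincar\'e}, Lecture Notes in Math. 1745, Springer, 2000, 147--168.

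\bibitem{Mau} B. Maurey, \emph{Some deviation inequalities}, Geom. Funct. Anal. 1 (1991), 188--197.

\bibitem{Sch} M. Schmuckenschl\"ager, \emph{Martingales, Poincar\'e type inequalities, and deviation inequalities}, J. Funct. Anal. 155 (1998), 303--323.

\end{thebibliography}
\end{document}
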